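\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\cO{{\mathcal O}}

\begin{document}

\title[A direct proof of the Barbot--Maquera theorem]
{A direct proof of the Barbot--Maquera theorem on codimension one Anosov actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot and Maquera showed that a volume-preserving codimension one Anosov action of $\RR^k$ on a closed manifold of dimension $n+k$, $n\geq3$, is topologically equivalent to a toral suspension as soon as $E^{ss}\oplus E^{uu}$ is $C^1$. We give a short proof which, unlike theirs, does not rely on the Franks--Newhouse theorem. The torus appears as the closure of a flow along the unstable leaves, and this closure is compact because real numbers can be expanded in any base $\lambda>1$. The tools are the stable manifold theorem, Poincar\'e recurrence and Pontryagin duality.
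\end{abstract}

\maketitle

\section{Introduction}

This paper is about the classification of Anosov actions of $\RR^k$ up to topological equivalence, that is, up to homeomorphisms sending orbits onto orbits. A locally free action $\phi$ of $\RR^k$ on a closed connected manifold $M$ is \emph{Anosov} if some element $\phi^{a_0}$ preserves a continuous splitting
$$TM=E^{ss}\oplus T\cO\oplus E^{uu},$$
where $T\cO$ is tangent to the orbits, and if for some $C>0$ and $0<\theta<1$
\begin{equation}\label{eq:anosov}
\|D\phi^{ja_0}|_{E^{ss}}\|\leq C\theta^j,\qquad
\|D\phi^{-ja_0}|_{E^{uu}}\|\leq C\theta^j\qquad(j\geq0).
\end{equation}
It has \emph{codimension one} if $E^{uu}$ is a line bundle.

Verjovsky conjectured that every codimension one Anosov flow in dimension at least $4$ is topologically equivalent to a suspension. Ghys \cite{ghys} obtained this conclusion when $E^{ss}\oplus E^{uu}$ is $C^1$, and Simi\'c \cite{simic} when it is Lipschitz. Fenley, Mann and Potrie \cite{fmp} have recently constructed counterexamples to the general conjecture. For actions of $\RR^k$, Barbot and Maquera \cite[Theorem 1]{bm} proved the following result, of which we give a new proof.

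\begin{theorem}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $n+k$, $n\geq3$. Let $\phi$ be a volume-preserving $C^2$ codimension one Anosov action of $\RR^k$ on $M$ such that $E^{ss}\oplus E^{uu}$ is $C^1$. Then $\phi$ is topologically equivalent to the suspension of an affine Anosov action of $\ZZ^k$ on $\TT^n$. On a finite covering of $M$ (on $M$ itself if $k=1$) the action of $\ZZ^k$ can be taken linear.
\end{theorem}

The statement in \cite{bm} only says ``linear'', but that paper works up to finite coverings (see the end of its \S2). We separate the two conclusions because the covering cannot be omitted from the second one, as we show in \S\ref{sub:cover}.

The proof in \cite{bm} has two parts. The first produces a fibration over $\TT^k$ transverse to the action. It uses the density of compact orbits (see \cite{bmtrans}), a lemma of Ghys, a theorem of Plante \cite{plante} and Tischler's approximation argument \cite{tischler}. The second identifies the fiber and the monodromy by quoting the Franks--Newhouse theorem \cite{franks,newhouse} and the description of the centralizer of a hyperbolic toral automorphism. Most of the difficulty lies in the Franks--Newhouse theorem. Its proof was simplified by Hiraide \cite{hiraide} (see also \cite{bohnet}), but it still goes through the universal covering and finds the linear model in the fundamental group. A later suspension criterion of Lopes, Maquera and Var\~ao \cite{lmv} concerns the first part only.

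We keep Tischler's argument and dispense with the other ingredients. In \S\ref{sec:diffeo} we treat an Anosov diffeomorphism $f$ and its centralizer together, as follows. The unstable leaves are the orbits of a flow $h_t$ which permutes the stable leaves and satisfies $fh_tf^{-1}=h_{\pm\lambda t}$, with $\lambda>1$. Some $h_\ell$, $\ell>0$, preserves every stable leaf, so $h_{\lambda^j\ell}$ tends to the identity exponentially fast. Expanding $t/\ell$ in base $\lambda$, one sees that the closure of the flow is a compact group. This group is the torus, and no conjugacy remains to be constructed. In \S\ref{sec:action} we obtain the fibration along the lines of \cite{plante,bm}, with one integral inequality in place of the study of compact orbits. A reader who accepts the results on diffeomorphisms quoted in \cite{bm} needs only that section. In \S\ref{sec:conclusion} we discuss the roles of the volume and of the finite covering.

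Several ideas are borrowed. The length of \S\ref{sub:length} is the measure of Margulis \cite{margulis}, which is also central in \cite{hiraide,bohnet}; we include a construction adapted to dimension one. The flow that it defines was studied by Marcus \cite{marcus}. Combining base $\lambda$ expansions with a homoclinic point is Vershik's method for coding automorphisms of a given torus \cite{vershik,sidorov}, and a similar summation appears in Host's work on eigenvalues of substitutions \cite{host}. The comparison with the Jacobian in Lemma~\ref{le:closed} comes from Ghys \cite{ghys}. Zhang \cite{zhang} integrates an inequality of the same kind in a holomorphic setting; he also uses the closure of homoclinic translations, once the topological conjugacy is known. What appears to be new here is the use of the expansion to \emph{construct} the torus (Proposition~\ref{pro:compact}).

\section{Preliminaries}

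The letter $C$ denotes constants which may change from line to line but do not depend on the number of iterations.

\subsection{Actions and suspensions}
For $a\in\RR^k$, let $X_a$ be the $C^1$ vector field generating the flow $\phi^{ta}$. We choose coordinates on $\RR^k$ in which $a_0$ is the first basis vector. Every $\phi^a$ commutes with $\phi^{a_0}$, hence preserves $E^{ss}$ and $E^{uu}$. A volume is a continuous positive density.

The \emph{suspension} of an action $\rho$ of a lattice $\Lambda\subset\RR^k$ on a manifold $N$ is the quotient of $N\times\RR^k$ by the relations $(x,a+\gamma)\sim(\rho(\gamma)x,a)$, $\gamma\in\Lambda$, with $\RR^k$ acting by translation on the second factor. An action on $\TT^n$ is \emph{affine} if its elements have the form $y\mapsto Ay+c$ with $A\in\operatorname{GL}(n,\ZZ)$, and \emph{linear} if all the $c$ are zero. It is \emph{Anosov} if one of the matrices $A$ is hyperbolic.

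\subsection{Stable and unstable leaves}
Let $f$ be a $C^1$ Anosov diffeomorphism of a closed manifold $N$, with splitting $E^s\oplus E^u$ and $\dim E^u=1$. We use the stable manifold theorem and the local product structure in the following form (see \cite[\S6.4]{kh}).

\begin{enumerate}
\item The leaves $W^s(x)$ and $W^u(x)$ consist of the points $y$ such that $d(f^jx,f^jy)\to0$ as $j\to+\infty$ and as $j\to-\infty$, respectively. They are injectively immersed Euclidean spaces tangent to $E^s$ and $E^u$, and locally they vary continuously in the $C^1$ topology.
\item For some $\theta<1$ and all $j\geq0$, the map $f^j$ multiplies lengths in stable leaves by at most $C\theta^j$, and so does $f^{-j}$ in unstable leaves. Moreover $f$ is expansive.
\item Every point is interior to a \emph{box}. This is a set parametrized homeomorphically by $\Delta\times J$, where $\Delta$ is a closed disc and $J$ a compact interval. Its \emph{horizontals} $\Delta\times\{s\}$ are discs in stable leaves, of bounded diameter in the leaf metric, and its \emph{verticals} $\{y\}\times J$ are arcs in unstable leaves.
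\end{enumerate}

A leaf meets a box in countably many horizontals or verticals. Hence a connected subset of a leaf contained in a box lies in only one of them, and $W^s(x)\cap W^u(x)$ is countable.

From now on an \emph{arc} is a compact nondegenerate interval $I$ of an unstable leaf, and $|I|$ is its Riemannian length. Two arcs are \emph{parallel} if they have the form $\{y\}\times J'$ and $\{y'\}\times J'$ in some box.

\section{The torus associated to an Anosov diffeomorphism}\label{sec:diffeo}

In this section we prove the following form of Franks's theorem.

\begin{theorem}\label{thm:diffeo}
Let $f$ be a $C^1$ Anosov diffeomorphism of a closed connected $n$-manifold $N$, with $\dim E^u=1$. Assume that $f$ preserves a finite measure of full support. Then there is a homeomorphism $N\to\TT^n$ under which every homeomorphism commuting with $f$ becomes affine. The linear part of $f$ is hyperbolic.
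\end{theorem}

We assume that $E^u$ is oriented; at the end of \S\ref{sub:proofdiffeo} we check that it is always orientable. Fix finitely many boxes $B_i$ whose interiors cover $N$, and a vertical $V_i$ of each.

\subsection{A length invariant under stable holonomy}\label{sub:length}

\begin{lemma}\label{le:ratio}
If $I$ and $I'$ are parallel arcs, then $|f^jI'|/|f^jI|\to1$ as $j\to+\infty$.
\end{lemma}

\begin{proof}
Let $u_t$ be the continuous flow which moves along the unstable leaves at unit speed. Sliding from $I$ to $I'$ along the horizontals induces a homeomorphism $H_j:f^jI\to f^jI'$ which moves points by at most $C\theta^j$. For large $j$, cut $f^jI$ into arcs of length between $1$ and $2$. On such a piece $\{u_tx:0\leq t\leq T\}$, write
$$H_j(u_tx)=u_{e(t)}\big(u_t(H_jx)\big),$$
with $e$ continuous and $e(0)=0$. As $j\to\infty$, both $H_j(u_tx)$ and $u_t(H_jx)$ become uniformly close to $u_tx$. Fix $0<\epsilon<1$. The maps $u_{\pm\epsilon}$ have no fixed point, so they move all points by a distance bounded from below. For large $j$ the function $e$ therefore avoids the values $\pm\epsilon$, and $|e(T)|<\epsilon$. Thus $H_j$ changes the length of each piece by less than $\epsilon$, and the ratio is within $\epsilon$ of $1$.
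\end{proof}

\begin{lemma}\label{le:length}
There is a positive function $L$ on arcs which is additive under subdivision, takes equal values on parallel arcs, and tends to $0$ uniformly as $|I|\to0$.
\end{lemma}

\begin{proof}
Taking limits along a fixed free ultrafilter on the positive integers, put
$$L(I)=\lim_j\frac{|f^jI|}{\sum_i|f^jV_i|}.$$
There is $\delta>0$ such that every arc with $|I|\leq\delta$ is parallel to a subarc of some $V_i$. For such an arc $L(I)\leq1$, by Lemma~\ref{le:ratio}. So $L$ is finite and additive, it agrees on parallel arcs, and $\sum_iL(V_i)=1$. Let $K=\max\|Df\|$. Comparing $|f^jI|$ with $|f^{j+m}I|$ gives
\begin{equation}\label{eq:compare}
K^{-m}L(f^mI)\leq L(I)\leq C\theta^mL(f^mI)\qquad(m\geq0).
\end{equation}
In particular $L(I)\leq C\theta^m$ whenever $|I|\leq\delta K^{-m}$.

It remains to prove positivity. Let $Z$ be the set of points which are interior to no arc $I$ with $L(I)=0$. It is nonempty since $\sum_iL(V_i)=1$, and $f$-invariant by \eqref{eq:compare}. Within the interior of a box, its complement is an open union of horizontals. So $Z$ is closed, and if $Z$ meets the interior $U$ of a box, then every $y\in U$ lies on the unstable leaf of a point of $Z$. It follows that $d(f^{-j}y,Z)\to0$, so that $y\in Z$ if $y$ is recurrent under $f^{-1}$. Such points are dense by Poincar\'e recurrence, hence $U\subset Z$. Thus $Z$ is also open, and $Z=N$.
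\end{proof}

\subsection{The unstable flow}
By Lemma~\ref{le:length}, the second coordinate of each box can be chosen so that it increases in the positive unstable direction and measures $L$ on all the verticals. Motion at unit $L$-speed then reads $(y,s)\mapsto(y,s+t)$. Since $N$ is compact, these local motions define a continuous flow $h_t$ whose orbits are the unstable leaves. Locally it takes horizontals to horizontals, and so
$$h_t\big(W^s(x)\big)=W^s(h_tx)\qquad(t\in\RR,\ x\in N).$$

The union of the images of a stable leaf under the flow contains every box that it meets, so it is $N$. Thus $\RR$ acts transitively on the set of stable leaves. Since $\RR$ is abelian, all these leaves have the same stabilizer: the group
$$P=\{t\in\RR:\ h_tx\in W^s(x)\}$$
\emph{does not depend on $x$.}

\begin{lemma}\label{le:P}
The group $P$ is countable and dense in $\RR$. For each $\ell\in P$ there is $C$ such that $d(f^jx,f^jh_\ell x)\leq C\theta^j$ for all $x\in N$ and $j\geq0$.
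\end{lemma}

\begin{proof}
The group is countable because $W^s(x)\cap W^u(x)$ is. An unstable leaf is not a finite union of arcs, so it contains two verticals of some $B_i$. Hence some arc $I$ has both ends on the same stable leaf. The same is true of $f^{-j}I$. The positive numbers $L(f^{-j}I)$ therefore belong to $P$ and tend to $0$, so $P$ is dense.

For the estimate, it suffices to show that the distance from $x$ to $h_\ell x$ in their stable leaf is locally bounded in $x$. Choose a chain $x=x_0,x_1,\dots,x_m=h_\ell x$ in which any two consecutive points lie on a common horizontal in the interior of some box. A point $y$ near $x$ can be written $h_tz$, with $t$ small and $z$ near $x$ on its horizontal. Then
$$y=h_tz,\quad h_tx_0,\quad\dots,\quad h_tx_m,\quad h_th_\ell z=h_\ell y$$
is a chain of the same kind, using the same boxes. This gives the bound.
\end{proof}

\begin{lemma}\label{le:normal}
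If a homeomorphism $F$ commutes with $f$, there is $\lambda_F\neq0$ such that $Fh_tF^{-1}=h_{\lambda_Ft}$ for all $t$. Moreover $|\lambda_f|>1$.
\end{lemma}

\begin{proof}
The map $F$ permutes the stable leaves and the unstable leaves. Hence $Fh_tF^{-1}(x)=h_{\tau(t,x)}(x)$ for a unique function $\tau$. This function is continuous: for small $t$ it is a difference of coordinates in a box, and the flow property gives the general case. If $t\in P$, then $Fh_tF^{-1}$ preserves every stable leaf, so $\tau(t,\cdot)$ takes its values in the countable set $P$. Since $N$ is connected, $\tau(t,\cdot)$ is constant. By density of $P$ this holds for all $t$. Then $\tau$ is a continuous automorphism of $\RR$, that is, $\tau(t)=\lambda_Ft$. Finally $|\lambda_f|^{-j}L(I)=L(f^{-j}I)\to0$ for every arc $I$.
\end{proof}

\subsection{The closure of the flow is a compact group}
Let $G$ be the closure of $\{h_t:t\in\RR\}$ in the space of continuous maps $N\to N$, which is complete for the uniform distance $d_\infty$.

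\begin{proposition}\label{pro:compact}
$G$ is a compact connected abelian group of homeomorphisms. It acts freely and transitively on $N$.
\end{proposition}

\begin{proof}
Put $\nu(t)=d_\infty(h_t,\operatorname{id})$. Then $d_\infty(h_s,h_t)=\nu(s-t)$, so $\nu$ is even and subadditive. Let $\lambda=|\lambda_f|$ and fix $\ell>0$ in $P$. Since $f^jh_\ell f^{-j}=h_{\pm\lambda^j\ell}$, Lemma~\ref{le:P} says that
$$\nu(\lambda^j\ell)\leq C\theta^j\qquad(j\geq0).$$
Fix $m\geq0$. Starting from $t\geq0$, subtract repeatedly the largest number $\lambda^j\ell$, $j\geq m$, which does not exceed what is left. Each $j$ is used fewer than $\lambda$ times, and the process ends with a remainder $r\in[0,\lambda^m\ell)$. Therefore
$$d_\infty(h_t,h_r)=\nu(t-r)\leq C\lambda\sum_{j\geq m}\theta^j.$$
The case $t<0$ is symmetric. So the whole flow lies within $C\theta^m$ of the compact set $\{h_r:|r|\leq\lambda^m\ell\}$. As $m$ is arbitrary, the flow is totally bounded and $G$ is compact. Composition is continuous and $h_t\mapsto h_{-t}$ is an isometry, so $G$ is a topological group. It is connected and abelian because the flow is dense in it.

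Choose $x_i\in V_i$, and a sequence of integers $j\to+\infty$ along which each $f^jx_i$ converges to a point $z_i$. Any $y\in N$ belongs to $f^jB_i$ for some fixed $i$ and infinitely many of these $j$. It is then within $C\theta^j$ of the arc $f^jV_i$, which is contained in the $G$-orbit of $f^jx_i$. By compactness of $G$, we get $y\in Gz_i$. So $N$ is a finite union of compact orbits, and being connected it is a single orbit. Finally, a faithful transitive action of an abelian group is free.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diffeo}}\label{sub:proofdiffeo}
Fix $z\in N$. By Proposition~\ref{pro:compact}, the map $g\mapsto gz$ is a homeomorphism from $G$ onto $N$. A null-homotopic character $G\to\RR/\ZZ$ lifts to a continuous homomorphism $G\to\RR$, so it is trivial. The dual group of $G$ thus embeds in $H^1(N,\ZZ)$, and is free abelian of finite rank. By Pontryagin duality $G$ is a torus, necessarily of dimension $n$.

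If $F$ commutes with $f$, then $g\mapsto FgF^{-1}$ is an automorphism of $G$ by Lemma~\ref{le:normal}. The identity
$$F(gz)=(FgF^{-1})(Fz)$$
shows that $F$ is affine. Suppose that the linear part $A$ of $f$ has an eigenvalue of modulus one. Then some vector $v\neq0$ has a bounded orbit $(A^jv)_{j\in\ZZ}$, and small multiples of $v$ contradict the expansivity of $f$. So $A$ is hyperbolic.

Suppose finally that $E^u$ is not orientable. Its unit vectors form a connected double covering of $N$, and all the above applies to the lift of $f$ induced by $Df$. The deck involution $\sigma$ commutes with this lift and reverses the orientation of the unstable leaves, so $\lambda_\sigma=-1$. On the torus, $\sigma$ then has the form $y\mapsto c-y$. It has a fixed point, which is absurd. \qed

\section{Anosov actions with $E^{ss}\oplus E^{uu}$ of class $C^1$}\label{sec:action}

In this section $\phi$ satisfies the hypotheses of Theorem~\ref{thm:main}, except that it need not preserve a volume. Put $E=E^{ss}\oplus E^{uu}$. Let $\omega$ be the $\RR^k$-valued $1$-form with kernel $E$ such that $\omega(X_a)=a$ for all $a$. It is $C^1$ and $\phi$-invariant.

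\subsection{The invariant form is closed}

\begin{lemma}\label{le:closed}
We have $d\omega=0$.
\end{lemma}

\begin{proof}
The form $d\omega$ is continuous and invariant. Cartan's formula gives $d\omega(X_a,\cdot)=0$, and $d\omega$ vanishes on $E^{ss}\times E^{ss}$ by \eqref{eq:anosov}. Since $E^{uu}$ is a line bundle, it remains to show that the norm $w(x)$ of $d\omega$ on $E^{uu}_x\times E^{ss}_x$ is zero.

Use a continuous Riemannian metric for which the three bundles are orthogonal and $\|X_a\|=|a|$. Let $r$ be the norm of $D_x\phi^{-ja_0}$ on $E^{uu}$, and let $s_1\geq\dots\geq s_{n-1}$ be its singular values on $E^{ss}$. The Jacobian of $\phi^{-ja_0}$ is $\operatorname{Jac}(x)=rs_1\cdots s_{n-1}$, and each $s_i$ is at least $(C\theta^j)^{-1}$. By invariance,
$$w(x)\leq rs_1\,w(\phi^{-ja_0}x)\leq(C\theta^j)^{n-2}\operatorname{Jac}(x)\,w(\phi^{-ja_0}x).$$
Integrating and changing variables, we get $\int_Mw\leq(C\theta^j)^{n-2}\int_Mw$ for all $j\geq0$. Since $n\geq3$, this forces $w=0$.
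\end{proof}

\subsection{A transverse fibration with Anosov monodromy}

\begin{proposition}\label{pro:fibration}
The action $\phi$ is topologically equivalent to the suspension of a $C^1$ action of a lattice $\Lambda\subset\RR^k$ on a closed connected $n$-manifold $N$. Some element of $\Lambda$ acts as an Anosov diffeomorphism $f$ with $\dim E^u=1$. If $\phi$ preserves a volume, so does $f$.
\end{proposition}

\begin{proof}
Choose $K$ such that $\|D\phi^a\|\leq Ke^{K|a|}$ for all $a$, and then $\epsilon>0$ such that $\theta e^{K\epsilon}<1$. Add to $\omega$ a small combination, with coefficients in $\RR^k$, of smooth closed forms representing a basis of $H^1(M,\RR)$. We obtain in this way a closed form $\omega'$ whose group of periods $\Lambda$ is contained in $\QQ^k$. Being finitely generated, $\Lambda$ is discrete. If $\omega'$ is close enough to $\omega$, then for each $a$ there is a unique vector field $Y_a$ tangent to the orbits with $\omega'(Y_a)=a$, and
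$$Y_a(x)=X_{S(x)a}(x),$$
where $S:M\to\operatorname{GL}(k,\RR)$ is $C^1$ and $\|S-\operatorname{id}\|\leq\epsilon$.

Integration of $\omega'$ defines a submersion $\pi:M\to\RR^k/\Lambda$. Since $M$ is compact, $\pi$ is a surjective fibration and $\Lambda$ is a lattice. The fiber $N=\pi^{-1}(0)$ is connected, because $\pi$ is onto on fundamental groups. The brackets $[Y_a,Y_b]$ lie in $T\cO\cap\ker\omega'$, so they vanish. The fields $Y_a$ thus generate a $C^1$ action $\psi$ of $\RR^k$ with the same orbits as $\phi$, and $\pi(\psi^ax)=\pi(x)+a$. Hence $(x,a)\mapsto\psi^ax$ identifies the suspension of the action of $\Lambda$ on $N$ with $(M,\psi)$.

As $\Lambda$ is a lattice contained in $\QQ^k$, it contains $qa_0$ for some integer $q>0$. Let $f=\psi^{qa_0}|_N$. For $x\in N$ and $j\in\ZZ$ we have $f^jx=\phi^\eta x$, where
$$\eta=\int_0^{jq}S(\psi^{ta_0}x)\,a_0\,dt,\qquad|\eta-jqa_0|\leq\epsilon q|j|.$$
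The dependence of $\eta$ on $x$ contributes to $D_xf^j$ only a term with values in $T\cO$. So if we identify $TN$ with $E|_N$ by projecting along $T\cO$, then $D_xf^j$ becomes $D_x\phi^\eta|_E$. In particular $Df$ preserves $E^{ss}$ and $E^{uu}$. Writing $\phi^\eta=\phi^{\eta-jqa_0}\phi^{jqa_0}$, we see that for $j\geq0$ the norms of $Df^j|_{E^{ss}}$ and $Df^{-j}|_{E^{uu}}$ are at most $CK(\theta e^{K\epsilon})^{jq}$. Thus $f$ is Anosov.

Finally, contracting a $\phi$-invariant volume with a basis of the fields $X_a$ gives a $\phi$-invariant density on $E$. Under the same identification, this is an $f$-invariant volume on $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Apply Theorem~\ref{thm:diffeo} to the diffeomorphism $f$ of Proposition~\ref{pro:fibration}. The action of $\Lambda\simeq\ZZ^k$ commutes with $f$, so it is conjugate to an affine Anosov action on $\TT^n$. This proves the first assertion.

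Since the linear part of $f$ is hyperbolic, its fixed points form a nonempty finite set, which $\Lambda$ permutes. The stabilizer $\Lambda'$ of one of them has finite index and contains $f$. It acts linearly when this point is taken as the origin, and its suspension is a finite covering of the suspension of $\Lambda$. If $k=1$, a generator of $\Lambda$ has hyperbolic linear part, hence a fixed point, and we can take $\Lambda'=\Lambda$. \qed

\section{Conclusion}\label{sec:conclusion}

The proof is complete. We end with two questions about the statement.

\subsection{Is the invariant volume needed?}
It was used only for the recurrence argument in Lemma~\ref{le:length}, and it can be traded for one citation. Newhouse \cite{newhouse} proved that every point is nonwandering for a codimension one Anosov diffeomorphism. Periodic points are then dense, by Anosov's closing lemma, and a weighted sum of the measures carried by periodic orbits is a finite invariant measure of full support. So Theorem~\ref{thm:diffeo} always applies to the diffeomorphism given by Proposition~\ref{pro:fibration}.

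\begin{corollary}
Theorem~\ref{thm:main} holds without the assumption that $\phi$ preserves a volume.
\end{corollary}

\subsection{Is the finite covering needed?}\label{sub:cover}
In general it is, because affine Anosov actions may have no common fixed point, a phenomenon studied by Hurder \cite{hurder}. Let $A,B\in\operatorname{SL}(3,\ZZ)$ commute, where $A$ is hyperbolic with exactly one eigenvalue outside the unit circle. One can take $B=\operatorname{id}$, or let $A$ and $B$ come from independent units of a totally real cubic field. After passing to powers, both fix the points of order two in $\TT^3$. The endomorphism $B-\operatorname{id}$ of the finite group $\operatorname{Fix}(A)$ is then not injective, so some $v\in\operatorname{Fix}(A)$ is not in its image. The maps
$$y\mapsto Ay,\qquad y\mapsto By+v$$
commute and have no common fixed point. The suspension $M$ of this action of $\ZZ^2$ satisfies all the hypotheses of Theorem~\ref{thm:main}.

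For any affine Anosov action of $\ZZ^2$ on $\TT^3$, the fundamental group $\Gamma$ of the suspension is an extension
$$0\to\ZZ^3\to\Gamma\to\ZZ^2\to0.$$
If $A$ is a hyperbolic linear part, then $(A-\operatorname{id})\ZZ^3$ consists of commutators and has finite index in $\ZZ^3$. So $\ZZ^3$ is the kernel of $\Gamma\to H_1(\Gamma,\RR)$, and the extension is determined by the group $\Gamma$. For a linear action it splits. In our example, a splitting would give commuting lifts of the two maps to $\RR^3$. The unique fixed point of the first lift would then be fixed by the second, which is impossible. Hence $M$ is not even homeomorphic to the suspension of a linear Anosov action of $\ZZ^2$ on $\TT^3$.

\end{document}
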